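\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Excitation spectrum of a two-component Bose gas on a ring
beyond the limit of weak interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of two Bose gases with equal masses and couplings on a ring is known in closed form to first order in the interaction. We derive the low-lying spectrum for a large atom number $N$ and any value of the mean-field coupling $\gamma$, along the linear part of the yrast line and uniformly up to angular momentum $L=N/2$. It consists of quasiparticles and of a tower of states of increasing pseudospin. The tower keeps its weak-coupling form, with the interaction multiplied by an explicit factor that equals $2/(2+\gamma)$ at $L=N/2$. An exact commutator identity resolves these levels even where their spacing is of order $1/N$, and fixes the pseudospin of the yrast state.
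\end{abstract}
\maketitle

{\it Introduction.}
Ring-shaped traps have made the periodic motion of cold atoms an experimental subject \cite{rings}, and persistent currents have been observed with two species in the same ring \cite{Beattie}. The response of such a gas to rotation is governed by its excitation spectrum. Of special importance are the yrast states, which have the lowest energy at a given angular momentum $L$.

For one species the spectrum goes back to Lieb \cite{Lieb}. With two species of equal masses and couplings the model remains integrable \cite{Yang}, but the Bethe equations involve complex roots and do not give the levels explicitly. For populations $N_B\le N_A$, Smyrnakis {\it et al.} showed that the mean-field yrast energy is linear in $L$ when $0\le L\le N_B$ or $N_A\le L\le N$ \cite{prl,source}. In Ref.\,\cite{source} they also diagonalized the many-body Hamiltonian within two orbitals. To first order in the interaction $v$, the levels above the yrast state with $L\le N_B$ are
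\begin{equation}
E_k-E_0=v\,k\,(N-2L+k+1). \label{old}
\end{equation}
This requires $\gamma=Nv\ll1$.

Later studies have treated the mean-field problem at any coupling \cite{AWZ,WZ,SMEK}, unequal couplings \cite{Tang}, and small systems numerically \cite{Roussou}. Rigorous Bogoliubov theory \cite{Seiringer,LNSS,NS,MNO} gives many-body levels at any fixed $\gamma$, but it needs a nondegenerate condensate. Here the condensates form a continuous family, and one Bogoliubov frequency vanishes at $L=N/2$. Near that point the levels are only $O(1/N)$ apart, so an additive error $o(1)$ cannot order them.

In this paper we remove the restriction to weak interactions. For every fixed $\gamma>0$ and large $N$ we obtain all low-lying levels, with their multiplicities and pseudospins (Theorem 1). We then show that Eq.\,(\ref{old}) holds with a vanishing {\it relative} error once $v$ is replaced by $Zv$, where $Z$ is given by a cubic equation (Theorem 2). The main tool is an identity valid for every $N$ and $v$. Finally, we prove that the yrast state with $L\le N_B$ is unique and has pseudospin exactly $N/2-L$ (Theorem 3). This is the counterpart, for the gas at large $N$, of the rule proposed by Sutherland for the Heisenberg ring \cite{Sutherland}.

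{\it Model.}
We measure energy in units of $\hbar^2/(2MR^2)$, where $M$ is the atom mass and $R$ the radius of the ring, and angular momentum in units of $\hbar$. The Hamiltonian of the $N=N_A+N_B$ atoms is
\begin{equation}
H=\sum_i p_i^2+2\pi v\sum_{i<j}\delta(\theta_{ij}),\qquad v=\gamma/N,
\end{equation}
with $p_i=-i\partial/\partial\theta_i$ and $\theta_{ij}=\theta_i-\theta_j$. We regard $A$ and $B$ as the up and down states of a spin $1/2$, so that $H$ conserves the total spin $S$. Let ${\cal H}(L,S)$ be the space of bosonic states with angular momentum $L$, spin $S$ and $S_z=S$. The mixture has one copy of each level of ${\cal H}(L,S)$ for every $S\ge(N_A-N_B)/2$.

It is convenient to use
\begin{equation}
K=H-L-vN(N-1)/2,
\end{equation}
whose kinetic part is $T=\sum_i t_i$, with $t_i=p_i(p_i-1)\ge0$. The reflection $p_i\to1-p_i$ preserves $K$ and sends $L$ to $N-L$. Together with Bloch's theorem \cite{Bloch}, this allows us to take $0\le L\le N/2$. We set $l=L/N$, $\zeta=1-2l$, and
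\begin{align}
k&=S-(N/2-L),\nonumber\\
NX&=S(S+1)-(N/2-L)^2=S+k(2S-k).
\end{align}

Let $c_{m\sigma}$ remove an atom of species $\sigma$ from the orbital $e^{im\theta}$. We define $F_{mm'}=\sum_\sigma c^\dagger_{m\sigma}c_{m'\sigma}$ and $\hat n_m=F_{mm}$. The orbitals $0$ and $1$ are called inner and are labeled by $s,s'$. All others are called outer, and their total occupation obeys ${\cal N}\le T/2$. The projection of atom $i$ on the inner orbitals is $\Pi_i$, and $\Pi_{ij}=\Pi_i\Pi_j$, $\bar\Pi_{ij}=1-\Pi_{ij}$.

Each sector with $k\ge0$ contains one state with $T=0$. The result of Ref.\,\cite{source} is that this state has
\begin{equation}
\langle K\rangle=\gamma(X-1/2). \label{trial}
\end{equation}
We use Eq.\,(\ref{trial}) as a variational bound. Throughout, $\gamma>0$ is fixed, $c$ and $C$ denote positive constants depending only on $\gamma$, and states are normalized.

{\it Low-energy states and the inner orbitals.}
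We need three estimates. The first concerns any bounded two-body operator $B$ with $\Pi_{12}B\Pi_{12}=0$:
\begin{equation}
\Big\|\sum_{i\ne j}B_{ij}\psi\Big\|^2\le C\|B\|^2N^3\langle T+1\rangle. \label{two}
\end{equation}
To prove it, write $B=B\bar\Pi_{12}+B'$ with $B'=\bar\Pi_{12}B\Pi_{12}$, and note that $\|\bar\Pi_{ij}\psi\|^2\le\langle T\rangle/N$. The triangle inequality disposes of $B\bar\Pi_{12}$. In the squared norm of $\sum B'_{ij}\psi$ there are $O(N^3)$ terms with a common index. Every other term equals $\langle B'^\dagger_{34}\psi,B'^\dagger_{12}\psi\rangle$, which is at most $\|B\|^2\langle T\rangle/N$ in modulus.

The second estimate controls large momentum transfers. With $R_q=N^{-1/2}\sum_ie^{iq\theta_i}$ and an integer $Q\ge1$, write $K=K^Q+W_Q$, where
\begin{equation}
K^Q=T+\gamma\sum_{q=1}^Q(R_q^\dagger R_q-1). \label{KQ}
\end{equation}
Then $W_Q=v\sum_{i<j}w_{ij}$, with $w_{ij}=\sum_{|q|>Q}e^{iq\theta_{ij}}$. We claim that
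\begin{equation}
\pm W_Q\le CQ^{-1/2}(T+1). \label{tail}
\end{equation}
Expansion in the momentum of atom 1 gives $|\langle f,w_{12}f\rangle|\le\sum_{|m-m'|>Q}\|f_m\|\,\|f_{m'}\|$. One of $|m|,|m'|$ exceeds $Q/2$, so the Cauchy-Schwarz inequality bounds the sum by $CQ^{-1/2}\langle f,(1+t_1)f\rangle$. Since $t_1+t_2\ge2$ on the range of $\bar\Pi_{12}$, the terms $\bar\Pi_{ij}w_{ij}\bar\Pi_{ij}$ contribute at most $CQ^{-1/2}T$. Also $\Pi_{ij}w_{ij}\Pi_{ij}=0$, because $|q|\ge2$. What remains is
\[
\frac v2\sum_{|q|>Q}\sum_{s,s'}F_{s+q,s}F_{s'-q,s'}+{\rm H.c.}
\]
For $m\ne m'$ one has $\|F_{mm'}\psi\|^2\le\langle\hat n_{m'}(\hat n_m+1)\rangle$. The expectation value of the remainder is therefore bounded by
\[
C\sum_{|q|>Q}\sum_{s,s'}\langle\hat n_{s+q}\rangle^{1/2}\langle\hat n_{s'-q}+1\rangle^{1/2}.
\]
As $\sum_{|q|\ge2}q^2\hat n_{s+q}\le2T$, this is at most $C(Q^{-2}\langle T\rangle+Q^{-1/2}\langle T\rangle^{1/2})$, which proves Eq.\,(\ref{tail}).

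The third estimate identifies the sectors of low energy. On ${\cal H}(L,S)$,
\begin{equation}
T+\max(X,0)+\max(-k,0)\le C(K+C). \label{apriori}
\end{equation}
Indeed, Eq.\,(\ref{tail}) with a large $Q$ gives $K\ge T/2+\gamma R_1^\dagger R_1-C$. Applying Eq.\,(\ref{two}) to the one-body operator $\sqrt NR_1-F_{10}$, we get $F_{01}F_{10}\le CN(K+C)$.

Now let $J_z=(\hat n_1-\hat n_0)/2$, and let $S'$ be the spin of the atoms in the inner orbitals. For bosons in two orbitals the orbital and spin Casimir operators coincide, so
\[
F_{01}F_{10}+J_z(J_z+1)=S'(S'+1).
\]
Moreover,
\begin{equation}
|S-S'|\le{\cal N}/2,\qquad |J_z+N/2-L|\le T, \label{Jz}
\end{equation}
the latter because $|m-1/2|\le m(m-1)$ for outer $m$. It follows that $NX\le F_{01}F_{10}+CN(T+1)$. From $|J_z|\le S'$ it also follows that $-k\le2T$. This completes the proof of Eq.\,(\ref{apriori}).

{\it An exact identity.}
Let $\sigma_i^+$ raise the spin of atom $i$, and let $P_{ij}$ exchange two spins. Consider the spin current ${\cal J}=\sum_i\sigma_i^+p_i$ and the operator
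\begin{equation}
Y={\cal J}+i\sum_{i\ne j}V(\theta_{ij})\,\sigma_i^+P_{ij},
\end{equation}
where $V$ is the periodic sawtooth equal to $v(\pi-\theta)/2$ for $0<\theta<2\pi$. Both operators map ${\cal H}(L,S)$ to ${\cal H}(L,S+1)$.

On the infinite line, with a step function in place of $V$, $Y$ is the conserved Yangian generator of the gas \cite{Yangian}. Periodic boundary conditions are known to break such symmetries \cite{Loebbert}. With the sawtooth, the breaking takes a simple form that we have not found in the literature. For all $N$ and $v>0$, every eigenstate $\psi\in{\cal H}(L,S)$ of energy $E$ satisfies
\begin{equation}
(H-E)\,Y\psi=v(2S+2)\,{\cal J}\psi. \label{id}
\end{equation}

Away from the planes $\theta_{ij}=0$ we have $V'=-v/2$, so that
\[
[H,Y]=-v\sum_{i<j}(p_i-p_j)(\sigma_i^+-\sigma_j^+)P_{ij}=v[{\bf S}^2,{\cal J}].
\]
The last step uses ${\bf S}^2=\sum_{i<j}P_{ij}+{\rm const}$. This gives Eq.\,(\ref{id}) off the planes. It remains to show that $Y\psi$ lies in the domain of $H$.

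Near a point where only $y=\theta_{12}$ vanishes, split $\psi$ into its triplet and singlet parts in the spins 1 and 2. The part $\psi_t$ is even in $y$ and $\psi_s$ is odd. The contact interaction imposes
\[
(\partial_y-V)\psi_t=0,\qquad\psi_s=0\qquad{\rm at}\ y=0^+.
\]
Both parts are thus smooth up to the plane, and the Schr\"odinger equation gives $\partial_y^2\psi_s=0$ there. Tangential derivatives and multiplication by smooth matrices preserve the contact conditions. The only other term in $Y\psi$ is
\[
-i(\sigma_1^+-\sigma_2^+)\big[(\partial_y-V)\psi_t+(\partial_y+V)\psi_s\big].
\]
The prefactor interchanges triplet and singlet. Hence the singlet part of this term vanishes on the plane. Its triplet part obeys the contact condition too, since $(\partial_y-V)(\partial_y+V)\psi_s=0$ at $y=0^+$.

To treat the intersections of the planes, put $\psi=e^u\chi$ with $u=\sum_{i<j}\int_0^{\theta_{ij}}V$. The delta functions cancel in the equation for $\chi$, whose coefficients are then bounded. So $\chi$ belongs to the Sobolev space $W^{2,2}$, and
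\[
Y\psi=e^u\Big[{\cal J}\chi-i\sum_{i\ne j}V(\theta_{ij})\sigma_i^+(1-P_{ij})\chi\Big].
\]
Since $(1-P_{ij})\chi$ vanishes where $V(\theta_{ij})$ jumps, $Y\psi\in W^{1,2}$. The intersections have codimension two, so test functions that avoid them are dense in $W^{1,2}$. Equation (\ref{id}) therefore holds weakly on the whole torus. Its right side is square integrable, so it holds as an operator equation.

At low kinetic energy $Y$ and ${\cal J}$ are nearly proportional. With $G_m=c^\dagger_{mA}c_{mB}$ and $\kappa=1+\gamma/2$, every $\psi\in{\cal H}(L,S)$ obeys
\begin{equation}
\|({\cal J}-G_1)\psi\|+\|(Y-\kappa G_1)\psi\|\le C\sqrt{N\langle T+1\rangle}. \label{prop}
\end{equation}
For ${\cal J}-G_1=\sum_i\sigma_i^+p_i(1-\Pi_i)$ this follows from the triangle inequality and $m^2\le2m(m-1)$ for outer $m$. In $Y-{\cal J}$, Eq.\,(\ref{two}) allows us to project each pair on the inner orbitals. There only the first harmonic $v\sin\theta$ of $V$ survives. On bosonic states $P_{ij}$ may be replaced by the exchange of the two coordinates, and the projected operator becomes
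\[
\frac v2(\hat n_0G_1-\hat n_1G_0)=\frac\gamma2G_1+\frac v2(\hat n_1G'-{\cal N}G_1-\hat n_1S^+).
\]
Here $G'=S^+-G_0-G_1$ is the sum of $G_m$ over outer orbitals. Now $S^+\psi=0$, and the other two corrections have norm at most $C\|{\cal N}\psi\|\le C\sqrt{N\langle T\rangle}$. This proves Eq.\,(\ref{prop}). The same term-by-term bounds hold for the adjoint maps from ${\cal H}(L,S+1)$ to ${\cal H}(L,S)$, which we mark with a star.

{\it Full spectrum for arbitrary coupling.}
For each integer $q\ne0$ consider the quartic
\begin{multline}
[(\omega+q)^2-q^4][(\omega-q)^2-q^4]\\
=2\gamma q^2(\omega^2-2\zeta q\omega+q^2-q^4). \label{quartic}
\end{multline}
This is the known dispersion relation of two counterflowing condensates \cite{Law}. In partial fractions it reads
\begin{multline}
\frac1\gamma=\frac{1-l}{\omega-q^2+q}+\frac l{\omega-q^2-q}\\
-\frac{1-l}{\omega+q^2+q}-\frac l{\omega+q^2-q}. \label{secular}
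\end{multline}
The signs of the residues show that the roots are real and that the two largest satisfy
\begin{equation}
q^2-|q|\le\omega_q^-\le q^2+|q|\le\omega_q^+. \label{inter}
\end{equation}
The other two roots are $-\omega_{-q}^\pm$, and $\omega_{-1}^-=0$. For $q=1$, removal of the zero root leaves
\begin{equation}
\omega^3-(4+2\gamma)\omega+4\gamma\zeta=0. \label{cubic}
\end{equation}
This cubic also determines the slope of the mean-field yrast curve next to a plane wave \cite{prl,AWZ}. Its middle root is
\begin{equation}
\omega_1^-=Z\gamma\zeta,\qquad Z=\frac4{4+2\gamma-(\omega_1^-)^2}. \label{Z}
\end{equation}
The factor $Z$ is continuous in $l$, and $Z\ge2/(2+\gamma)$ with equality at $l=1/2$.

We call all modes $\alpha=(q,\pm)$ other than $(1,-)$ and $(-1,-)$ hard. By Eq.\,(\ref{inter}), they have $\omega_\alpha\ge\max(2,|q_\alpha|)$. We also define
\begin{equation}
{\cal E}(l)=\sum_{q\ge1}(\omega_q^++\omega_q^--2q^2-\gamma). \label{zp}
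\end{equation}

{\bf Theorem 1.} {\it Let $K_1\le K_2\le\dots$ be the eigenvalues of $K$ in ${\cal H}(L,S)$. Let $\tilde K_1\le\tilde K_2\le\dots$ be the numbers
\begin{equation}
{\cal E}(l)+\sum_\alpha\nu_\alpha\omega_\alpha+Zv\,h(2S-h), \label{list}
\end{equation}
one for each choice of finitely many quanta $\nu_\alpha$ in the hard modes such that $h=k-\sum_\alpha q_\alpha\nu_\alpha$ lies in $[0,2S]$. For any $\xi$ and $\eta>0$ there is an $L_0$ such that
\[
|\min(K_n,\xi)-\min(\tilde K_n,\xi)|<\eta
\]
for all $n$, all $S$, and all $L_0\le L\le N/2$.}

It suffices to show that every sequence of sectors with $L\to\infty$ has a subsequence along which the two lists agree asymptotically. If $k\to-\infty$ or $X\to\infty$, both lists tend to infinity, by Eq.\,(\ref{apriori}) and by $\omega_\alpha\ge|q_\alpha|$, respectively. We may thus assume that $-k$ and $X$ are bounded above and that $l$ converges. In limiting expressions, $l$ denotes its limit.

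Put $\lambda_0=N/2+S$ and $\lambda_1=N/2-S=L-k$. The bound on $X$ gives $k=O(\sqrt N)$, and $k=O(1)$ if the limit of $l$ is below $1/2$. Consequently $\lambda_s\to\infty$, $k/\lambda_s\to0$, $\lambda_0/N\to1-l$ and $\lambda_1/N\to l$.

We first construct a basis of Holstein-Primakoff type. By Schur-Weyl duality \cite{GW}, the states with spin $S$ and $S_z=S$ in any finite set of orbitals form an irreducible representation of the $F_{mm'}$. Those with $T=0$ have an orthonormal basis $|h\rangle$, $0\le h\le2S$, with $\hat n_1=\lambda_1+h$ and
\[
F_{10}|h\rangle=\sqrt{(h+1)(2S-h)}\,|h+1\rangle.
\]
For outer $m$ define the commuting operators $z^\dagger_{ms}=F_{ms}/\sqrt{\lambda_s}$, and set
\[
|h,{\bf n}\rangle=\prod_{m,s}\frac{(z^\dagger_{ms})^{n_{ms}}}{\sqrt{n_{ms}!}}\,|h\rangle.
\]
The span of these vectors is invariant under all $F_{mm'}$, so they are complete. They are eigenvectors of $T$. They belong to ${\cal H}(L,S)$ when $h=k-{\cal P}$, where ${\cal P}=\sum(m-s)n_{ms}$ will be called the charge.

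Restrict attention to vectors with bounded $T$ and bounded $|h-k|$. Their number is bounded. Call a combination of them negligible if its coefficients tend to zero. The relevant commutators are
\begin{align*}
[F_{10},z^\dagger_{m1}]&=-\sqrt{\lambda_0/\lambda_1}\,z^\dagger_{m0},\\
[F_{01},z^\dagger_{m0}]&=-\sqrt{\lambda_1/\lambda_0}\,z^\dagger_{m1},\\
[z_{ms},z^\dagger_{m's'}]&=(\delta_{mm'}F_{ss'}-\delta_{ss'}F_{m'm})/\sqrt{\lambda_s\lambda_{s'}}.
\end{align*}
The first two show that $F_{10}/\sqrt N$ and $F_{01}/\sqrt N$ act on the label $h$ alone, up to negligible terms. Their coefficients are bounded because $X$ is.

In the third commutator, $F_{ss}/\lambda_s\to1$, while $F_{m'm}$ has bounded coefficients, and $F_{01}/\sqrt{\lambda_0\lambda_1}$ and $F_{10}/\sqrt{\lambda_0\lambda_1}$ are $O(\lambda_1^{-1/2})$. So $z_{ms}$ acts as a canonical annihilation operator, up to negligible terms. By induction on the number of quanta, the Gram matrix of the vectors tends to the identity. We orthonormalize them within each eigenspace of $T$ and $L$ by the inverse square root of that matrix.

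Write $a_q=z_{q,0}$ and $b_q=z_{q+1,1}$ for the limiting bosons, whose quanta have charge $q$. Then
\[
T=\sum_{q\ne0,1}(q^2-q)a_q^\dagger a_q+\sum_{q\ne0,-1}(q^2+q)b_q^\dagger b_q.
\]
In $R_q=N^{-1/2}\sum_mF_{m+q,m}$, the terms between outer orbitals are bounded by ${\cal N}/\sqrt N$. The matrix elements of $R_q$ therefore converge to those of
\begin{align*}
R_q&=\sqrt{1-l}\,(a_q^\dagger+a_{-q})+\sqrt l\,(b_q^\dagger+b_{-q}),\quad q\ge2,\\
R_1&=\Gamma+\sqrt{1-l}\,a_{-1}+\sqrt l\,b_1^\dagger,
\end{align*}
where $\Gamma$ is the limit of $F_{10}/\sqrt N$. Along a subsequence, one of two cases occurs.

(I) The limit of $l$ is below $1/2$ and $k$ is constant. Then $\Gamma=\sqrt\zeta\,d^\dagger$, where $d$ is an oscillator with $d^\dagger d=h$. The limit space is the Fock space of $d$, $a$ and $b$ with $d^\dagger d+{\cal P}=k$.

(II) The limit of $l$ is $1/2$, $k(2S-k)/N\to\tau\ge0$, and each of $k$ and $2S-k$ is constant or tends to infinity. Then $S/N\to0$. After eliminating $h=k-{\cal P}$, we have $\Gamma=\sqrt\tau$. The limit space is the Fock space of $a$ and $b$, restricted to the charges that eventually satisfy $0\le k-{\cal P}\le2S$. If $\tau>0$, both $k$ and $2S-k$ diverge and there is no restriction.

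For fixed $Q$, the eigenvalues of $K^Q$ converge to those of Eq.\,(\ref{KQ}) evaluated in the limit space. The argument is a compactness argument in the spirit of Ref.\,\cite{LNSS}. Finite combinations of basis vectors, used in the min-max principle, give the upper bound. For the lower bound, take the first $n$ eigenvectors. Their kinetic energies are bounded, so along a subsequence their coefficient vectors converge in norm to an orthonormal set. The operator $R_q^\dagger$ maps each basis vector to a bounded range of $T$, so $R_q\psi$ converges weakly. Hence neither $\langle T\rangle$ nor $\|R_q\psi\|^2$ can increase in the limit, and the min-max principle applies again. By Eqs.\,(\ref{tail}) and (\ref{apriori}), replacing $K^Q$ by $K$ changes the $n$th eigenvalue by at most $CQ^{-1/2}(K_n+C)$. We may therefore let $Q\to\infty$ at the end.

The limit operator is a sum of commuting blocks, one for each $q\ge1$. In case (II), the shift of $a_{-1}$ and $b_1$ by $-\gamma\sqrt{\tau/2}/(2+\gamma)$ removes $\Gamma$ and adds the constant $2\gamma\tau/(2+\gamma)$. Each block is then a positive definite quadratic form, and a Bogoliubov transformation turns it into a sum of oscillators \cite{Colpa}. The transformation conserves charge, since the Heisenberg equations couple only operators of equal charge.

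For $q\ge2$, the Heisenberg equations for $(a_q,b_q,a^\dagger_{-q},b^\dagger_{-q})$ are a diagonal matrix plus a matrix of rank one. Their secular equation is Eq.\,(\ref{secular}). For $q=1$ in case (I), the equations for $(d,b_1,a_{-1}^\dagger)$ give Eq.\,(\ref{cubic}). They yield two hard modes, and a mode of charge 1 and frequency $\omega_1^-$. In case (II) only the two hard modes remain, with $\omega_{\pm1}^+=\sqrt{4+2\gamma}$.

Since $R_q$ commutes with its adjoint, $R_q^\dagger R_q$ is symmetrically ordered. The zero-point energy of a block is thus half the sum of its frequencies, minus $2q^2+\gamma$. The roots of Eq.\,(\ref{quartic}) add up to zero, so this is the $q$th term of Eq.\,(\ref{zp}). For $q\ge2$ that term is nonpositive, as the Fock vacuum shows. For large $q$, keeping only the diagonal energy $q^2-q$ and the pairing term bounds it below by $\sqrt{(q^2-q)^2-\gamma^2}-(q^2-q)$. The series therefore converges uniformly, and ${\cal E}$ is continuous.

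Finally, $Zv\,h(2S-h)$ tends to $\omega_1^-h$ in case (I), where $h$ now counts the quanta of the mode $(1,-)$. It tends to $2\gamma\tau/(2+\gamma)$ in case (II). So Eq.\,(\ref{list}) converges to the spectrum just found, with the same multiplicities. This proves Theorem 1.

{\it Spacing of the spin levels.}
Let $E(L,S)$ be the lowest level of $H$ in ${\cal H}(L,S)$. For $k\ge0$ define the ratio
\[
\rho(L,S)=\frac{E(L,S+1)-E(L,S)}{v(2S+2)}.
\]
Equation (\ref{old}) states that $\rho=1$ for weak interactions.

{\bf Theorem 2.} {\it (a) There are $\delta>0$ and $N_0$, depending only on $\gamma$, such that for $N\ge N_0$ and $0\le N/2-L\le S\le\delta N$,
\begin{equation}
\Big|\rho(L,S)-\frac2{2+\gamma}\Big|\le C\sqrt{\frac{S+1}N}. \label{step}
\end{equation}
(b) For any $\xi$, $\rho(L,S)-Z(l)\to0$ as $L\to\infty$, uniformly in the sectors with $L\le N/2$, $k\ge0$ and $X\le\xi$.}

To prove (a), let $\psi$ and $\psi'$ be lowest states of ${\cal H}(L,S)$ and ${\cal H}(L,S+1)$, with energies $E$ and $E'$. By Eqs.\,(\ref{trial}) and (\ref{apriori}), both satisfy
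\[
\langle T+1\rangle\le\Theta\equiv C[1+(k+1)(S+1)/N].
\]
Each has at least half of its weight in the subspace $T\le2\Theta$.

The operator $G_1$ raises the spin of the atoms in orbital 1, whose magnitude is $j_1=\hat n_1/2$. Let $j_2$ be the spin of all other atoms. Both commute with $T$. By the standard formula for two coupled spins \cite{CS}, $G_1^*G_1$ on ${\cal H}(L,S)$ and $G_1G_1^*$ on ${\cal H}(L,S+1)$ are both equal to
\[
g^2=\frac{[(S+1)^2-(j_1-j_2)^2][(j_1+j_2+1)^2-(S+1)^2]}{(2S+2)(2S+3)}.
\]
Since $|j_2-\hat n_0/2|\le{\cal N}/2$, Eq.\,(\ref{Jz}) gives $j_1+j_2\ge N/2-T$ and $|j_1-j_2|\le S-k+2T$. For small $\delta$ and large $N$, we conclude that in the subspace $T\le2\Theta$
\[
g^2\ge cN^2\,\frac{S+1-|j_1-j_2|}{S+1}.
\]

There is a $k_0(\gamma)$ such that $4\Theta\le(k+1)/2$ whenever $k\ge k_0$ and $\delta$ is small. For such $k$, we have $S+1-|j_1-j_2|\ge(k+1)/2$, and so
\begin{equation}
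\|G_1\psi\|^2,\ \|G_1^*\psi'\|^2\ge cN^2(k+1)/(S+1). \label{large}
\end{equation}
For $k<k_0$ the bound on $\|G_1\psi\|$ still holds, because $|j_1-j_2|\le S$ on ${\cal H}(L,S)$.

Now put $D=v(2S+2)$ and write Eq.\,(\ref{id}) as
\[
(H-E-D/\kappa)Y\psi=D({\cal J}-Y/\kappa)\psi.
\]
By Eqs.\,(\ref{prop}) and (\ref{large}), the right side has norm at most $CDr\|Y\psi\|$, where $r=\sqrt{(S+1)/N}$. Hence ${\cal H}(L,S+1)$ contains a level within $CDr$ of $E+D/\kappa$. In particular, $E'\le E+D/\kappa+CDr$.

For the opposite inequality, take matrix elements of Eq.\,(\ref{id}) between $\psi'$ and all eigenstates in ${\cal H}(L,S)$. This gives $(E'-H)Y^*\psi'=D{\cal J}^*\psi'$. If $k\ge k_0$, the same argument yields a level of ${\cal H}(L,S)$ within $CDr$ of $E'-D/\kappa$. So $E\le E'-D/\kappa+CDr$.

If $k<k_0$, we use Theorem 1, which applies since $L\ge(1/2-\delta)N$. The level found in ${\cal H}(L,S+1)$ has $K\le{\cal E}+C\delta+o(1)$. The second level of any sector has $K\ge{\cal E}+2-o(1)$, as it contains a hard quantum. For small $\delta$ the level found is therefore $E'$ itself. This proves (a).

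For (b) we again pass to a subsequence. In case (II) the claim follows from (a). In case (I) the limits of the levels are
\[
{\cal E}+k\omega_1^-+\sum_\alpha\nu_\alpha(\omega_\alpha-q_\alpha\omega_1^-).
\]
Every hard mode obeys $\omega_\alpha\ge q_\alpha\omega_1^-$. This follows from Eq.\,(\ref{inter}) unless $q=2$. For $q=2$, the left side of Eq.\,(\ref{quartic}) minus its right side is nonpositive on $[\omega_2^-,\omega_2^+]$, and $\omega_2^+\ge6$. At $\omega=2\omega_1^-\le4$ this difference equals $16[9+6\gamma-6(\omega_1^-)^2]$. That is positive, because the middle root of Eq.\,(\ref{cubic}) satisfies $3\omega^2\le4+2\gamma$. Hence $\omega_2^->2\omega_1^-$.

The lowest level thus tends to ${\cal E}+k\omega_1^-$. The step tends to $\omega_1^-=Z\gamma\zeta>0$, which is also the limit of $Zv(2S+2)$. This proves (b).

Adding up the steps, the lowest levels $E_k=E(L,N/2-L+k)$ form the tower
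\begin{equation}
E_k-E_0=Zv\,k\,(N-2L+k+1)\,[1+o(1)] \label{tower}
\end{equation}
as $L\to\infty$, uniformly on any bounded range of excitation energies. By Theorem 1, every other level lies at least $2-o(1)$ above $E_0$. For small $\gamma$ one has $Z=1-\gamma/2+O(\gamma^2)$, and Eq.\,(\ref{old}) is recovered.

{\it Yrast states.}
The preceding results determine which spin has the lowest energy.

{\bf Theorem 3.} {\it Let $N$ be sufficiently large, depending only on $\gamma$. For any populations and any $0\le L\le N_B$, the yrast state is nondegenerate and has spin $N/2-L$. Uniformly in $L$, its energy is
\begin{equation}
E_0=\gamma(N-1)/2+L+{\cal E}(l)+o(1). \label{yrast}
\end{equation}
There is also a $\delta'(\gamma)>0$ such that, if $N_A-N_B\le\delta'N$, every yrast state with $N_B<L\le N/2$ has spin $S_0=(N_A-N_B)/2$.}

Suppose first that $L\le N_B$ is large. The sector $k=0$ is allowed by the populations. By Theorem 1 its lowest level is simple and is given by Eq.\,(\ref{yrast}). Sectors with $k<0$ require a hard quantum and lie higher. Sectors with $k>0$ lie higher by Theorem 2(b) if $X\le\xi$, and by Eq.\,(\ref{apriori}) if $X>\xi$, for a suitably large $\xi$.

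There remain finitely many values of $L$. Fix one and let $N\to\infty$. By Eq.\,(\ref{apriori}) only finitely many values of $\lambda_1$, the number of $B$ atoms in the states of ${\cal H}(L,S)$, need be considered. We now use the occupation-number basis, labeled by the $B$ atoms and by the $A$ atoms outside orbital 0. In this basis $R_q\to c^\dagger_{qA}+c_{-q,A}$ and $S^+/\sqrt N\to c_{0B}$.

The eigenspaces of $T$ at fixed $L$ have bounded dimension, and $c_{0B}$ maps each onto the corresponding space with one $B$ atom fewer. The kernel of $S^+$, which is ${\cal H}(L,S)$, therefore converges to the kernel of $c_{0B}$. The min-max argument of Theorem 1 applies unchanged. The limit is the one-component Bogoliubov Hamiltonian plus free $B$ atoms in orbitals $m_i\ne0$, with levels
\[
{\cal E}(0)+\sum_{q\ne0}\nu_q\big(\sqrt{q^4+2\gamma q^2}-q\big)+\sum_{i=1}^{\lambda_1}m_i(m_i-1)
\]
and $\sum q\nu_q+\sum m_i=L$. The value ${\cal E}(0)$ occurs once, when all $\nu_q=0$ and all $m_i=1$, and hence $\lambda_1=L$. All other levels lie a finite distance above it. This proves the first part.

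For the second part, Eq.\,(\ref{step}) with a small $\delta$ shows that $E(L,S)$ increases strictly for $S_0\le S\le\delta N$. For $S>\delta N$, Eq.\,(\ref{apriori}) gives $K\ge c(\delta^2-\delta'^2)N-C$. At $S_0$, Eq.\,(\ref{trial}) gives $K_1\le C(\delta'^2N+1)$. The latter is smaller if $\delta'$ is small compared with $\delta$, which completes the proof.

In this last range, Eq.\,(\ref{step}) also shows that the yrast energy exceeds $E(L,N/2-L)$ by
\[
\frac{2v}{2+\gamma}(L-N_B)(N_A-L+1),
\]
with a relative error of order $\sqrt{(S_0+1)/N}$. This extends the parabola of Ref.\,\cite{source} to any $\gamma$ for mixtures of small imbalance.

{\it Conclusions and overview.}
The simple structure found for weak interactions in Ref.\,\cite{source} persists at every mean-field coupling. Equation (\ref{list}) gives the complete low-lying spectrum, including the levels that lie outside the two-orbital space. Its lowest part is the tower of Eq.\,(\ref{tower}), in which the interaction is reduced by the factor $Z$. As $L$ approaches $N/2$, the tower changes from an oscillator with spacing $\omega_1^-$ into a rotor. For equal populations and $L=N/2$ the yrast state is a singlet, and its first excitation is a triplet at an energy asymptotic to $4\gamma/[(2+\gamma)N]$.

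Our results have two limitations. Apart from the identity (\ref{id}), they concern large $N$ at fixed $\gamma$, and so they do not reach the Tonks-Girardeau regime. Also, for a large imbalance and $L$ deep inside the interval $N_B<L<N_A$, we have only the bounds (\ref{trial}) and (\ref{apriori}). Since Eq.\,(\ref{id}) is exact in both situations, it is a natural starting point for their study.

\end{document}
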